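\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[The Hodge index theorem for Schur classes]{On the Hodge index theorem for Schur classes in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

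\begin{abstract}
Ross and Toma proved that, on a complex projective $n$-fold, Schur classes of degree $n-2$ of ample vector bundles satisfy the Hodge index theorem. We prove this in any characteristic, for all ample bundles, on every variety whose numerically trivial $1$-cycles are homologically trivial. This settles the problem for abelian, toric and flag varieties, complete intersections and products of curves and surfaces, among others, and reduces the general case to the Tate conjecture for divisors over finite fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n \ge 2$. A cycle class $\Omega$ of codimension $n-2$ defines a symmetric bilinear form
$$q_\Omega(\alpha,\beta)=\Omega\cdot\alpha\cdot\beta$$
on the real N\'eron--Severi space $N^1(X)$. When $\Omega$ is a power of an ample divisor, the Hodge index theorem states that $q_\Omega$ has signature $(1,\rho(X)-1)$. Ross and Toma \cite{rt1} discovered that, over $\C$, the same holds when $\Omega$ is a Schur class of an ample vector bundle. They later extended this to products of Schur classes \cite{rt2} and to Schur polynomials in K\"ahler classes \cite{rt3}. These results refine the positivity theorems of Bloch and Gieseker \cite{bg} and of Fulton and Lazarsfeld \cite{fl}.

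The Hodge index theorem and the positivity theorems hold in every characteristic. To our knowledge, it is not known whether the theorem of Ross and Toma does. For globally generated bundles one can work with degeneracy loci, but an ample bundle need not be globally generated, nor even $p$-ample \cite{gi}. The proof in \cite{rt1} twists the bundle by $tH$, with $H$ ample, and rests on the nondegeneracy of the resulting form for every \emph{real} $t \ge 0$. This is deduced from the hard Lefschetz theorem for K\"ahler classes. In positive characteristic Deligne's theorem \cite{de} gives nondegeneracy only for rational $t$, which does not prevent the signature from changing.

In this paper we overcome this difficulty for varieties with the following property:
\begin{itemize}
\item[(D)] every numerically trivial $1$-cycle on $X$ has zero class in $H^{2n-2}_{\text{\'et}}(X,\Q_\ell)$.
\end{itemize}
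Here $\ell$ is any one prime different from the characteristic. Note that (D) does not involve the bundles.

\begin{bthm}
\label{main}
Let $X$ be a smooth irreducible projective variety of dimension $n \ge 2$ over an algebraically closed field, and assume that $X$ has property {\rm (D)}. For $1 \le i \le m$, let $\E_i$ be a rank $r_i$ bundle on $X$ and let $\lambda^i$ be a partition with parts at most $r_i$. Suppose that $\sum_i|\lambda^i|=n-2$ and set
$$\Omega=s_{\lambda^1}(\E_1)\cdots s_{\lambda^m}(\E_m).$$
We have:
\begin{itemize}
\item[(i)] If all the $\E_i$ are nef, then $q_\Omega$ has at most one positive eigenvalue.
\item[(ii)] If all the $\E_i$ are ample, then $q_\Omega$ is nondegenerate of signature $(1,\rho(X)-1)$.
\end{itemize}
The same holds for $\R$-twisted bundles.
\end{bthm}

Property (D) is known for many varieties, and for them the problem is completely solved.

\begin{bcor}
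\label{list}
Consider the smallest class of smooth projective varieties that
\begin{itemize}
\item[(a)] contains all finite products of curves, surfaces, abelian varieties, flag varieties, toric varieties and complete intersections in $\PP^N$;
\item[(b)] is closed under taking projective bundles, blow-ups along smooth subvarieties, smooth ample divisors and smooth images under morphisms.
\end{itemize}
Then (i) and (ii) of Theorem \ref{main} hold for every $X$ of dimension at least $2$ in this class.
\end{bcor}

Neither the variety nor the bundles are assumed to lift to characteristic zero, and the above class does contain non-liftable varieties \cite{az}.

We have not been able to remove hypothesis (D), so for arbitrary varieties our answer is conditional. What is needed is only the first case of the Tate conjecture.

\begin{bthm}
\label{tate}
Let $p$ be a prime, and assume the Tate conjecture for divisors on smooth projective varieties over finite fields of characteristic $p$. Then (i) and (ii) of Theorem \ref{main} hold for every smooth irreducible projective variety of dimension $n \ge 2$ over any algebraically closed field of characteristic $p$.
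\end{bthm}

As a consequence we get the higher rank Khovanskii--Teissier inequalities, proved over $\C$ in \cite{rt1}.

\begin{bcor}
\label{kt}
Let $X$ be as in Theorem \ref{main}, let $\E$ be a nef bundle and let $A$ be a nef divisor on $X$. Then, for $1 \le i \le n-1$,
$$\big(c_i(\E)A^{n-i}\big)^2 \ge \big(c_{i-1}(\E)A^{n-i+1}\big)\big(c_{i+1}(\E)A^{n-i-1}\big).$$
\end{bcor}

The new step is in section \ref{chern}. Bloch and Gieseker obtain the sign of a Chern number from its non-vanishing by adding a $\Q$-line bundle, so that the number depends linearly on a rational parameter. We do something similar for a determinant. On a blow-up of $X$ we construct ample sums of $\Q$-line bundles whose $n$-th Chern class varies linearly, while all the others stay fixed (Lemma \ref{linear}). With them, a degeneration at a real parameter is moved to a rational one, where it contradicts Deligne's theorem. The passage from Chern classes to Schur classes, in section \ref{schur}, follows Ross and Toma. No Hodge--Riemann relation other than the classical Hodge index theorem is used.

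\section{Notation}

We fix the following for the whole paper.

\begin{notation}
\hskip 3cm
\begin{itemize}
\item $k$ is an algebraically closed field and $\ell$ is a prime invertible in $k$.
\item $X$ is a smooth irreducible projective variety over $k$, of dimension $n \ge 2$.
\item $H$ is an ample divisor on $X$.
\item $A^i(X)$ is the Chow group of codimension $i$ cycles, with real coefficients. Classes in $A^n(X)$ are often identified with their degree.
\item $N^1(X)$ is $A^1(X)$ modulo numerical equivalence, and $\rho(X)$ is its dimension.
\item $H^i(X)=H^i_{\text{\'et}}(X,\Q_\ell)$, with Tate twists omitted.
\item $\PP(\E)$ is the bundle of rank one quotients of $\E$.
\item $\tau$ is the hyperplane class of a projective space. Pull-backs to products are omitted.
\item $s_\lambda(\E)=\det(c_{\lambda_i+j-i}(\E))$, so that $s_{(i)}(\E)=c_i(\E)$.
\item For a symmetric bilinear form $q$ we write $q(u)=q(u,u)$.
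\end{itemize}
\end{notation}

\section{Definitions and preliminary results}

\begin{defi}
A symmetric bilinear form on a finite dimensional real vector space is \emph{weakly Lorentzian} if it has at most one positive eigenvalue. It is \emph{Lorentzian} if it is nondegenerate and has exactly one positive eigenvalue.
\end{defi}

Limits of weakly Lorentzian forms, and their pull-backs by linear maps, are weakly Lorentzian. The next lemma is elementary, and part (iii) is taken from \cite{rt1}.

\begin{lemma}
\label{lin}
Let $q$ be weakly Lorentzian and let $h$ be a vector with $q(h)>0$. We have:
\begin{itemize}
\item[(i)] $q(u,h)^2 \ge q(u)q(h)$ for every $u$.
\item[(ii)] If $q(u)=q(u,h)=0$, then $u$ is in the radical of $q$.
\item[(iii)] Let $q_t$, for $|t|$ small, be a differentiable family of weakly Lorentzian forms with $q_0=q$. If $u$ is in the radical of $q$, then $\frac{d}{dt}q_t(u)_{|t=0}=0$.
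\end{itemize}
\end{lemma}
\begin{proof}
The form $q$ is negative semidefinite on $h^\perp$, and this gives (i). An isotropic vector of a semidefinite form lies in its radical, and this gives (ii). To see (iii), set $f(t)=q_t(u,h)^2-q_t(u)q_t(h)$. Then $f(0)=0$, and $f(t) \ge 0$ for $|t|$ small by (i). Hence $0=f'(0)=-q(h)\frac{d}{dt}q_t(u)_{|t=0}$.
\end{proof}

We will need sums of bundles with different twists (for twists see \cite[\S 6.2, 8.1]{la}).

\begin{defi}
An \emph{$\R$-twisted bundle} $\E\langle\delta\rangle$ consists of a bundle $\E$ and a class $\delta \in A^1(X)$. Its Chern roots are those of $\E$ shifted by $\delta$. It is \emph{nef} (\emph{ample}) if $c_1(\OO_{\PP(\E)}(1))+\delta$ is nef (ample) on $\PP(\E)$.

A \emph{formal sum} is an expression $\G=\bigoplus_i\E_i\langle\delta_i\rangle$ with finitely many summands. Its rank is the sum of the ranks and its total Chern class is the product of the total Chern classes. It is \emph{nef} (\emph{ample}) if all summands are, and \emph{rational} if all the $\delta_i$ are classes of $\Q$-divisors. We set $\G\langle\delta\rangle=\bigoplus_i\E_i\langle\delta_i+\delta\rangle$.
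\end{defi}

If $\G$ has rank $r$, then
\begin{equation}
\label{twist}
c_i(\G\langle\delta\rangle)=\sum_{j=0}^i\binom{r-j}{i-j}c_j(\G)\delta^{i-j} \quad \text{for } 0 \le i \le r.
\end{equation}
By perturbing the coefficients of the twists, any nef formal sum is a limit of ample rational ones.

We now recall three classical results, all valid in any characteristic.

\begin{thm}
\label{known}
We have:
\begin{itemize}
\item[(i)] (Hodge index theorem, \cite[Exp.~XIII]{sga}) The form $q_{H^{n-2}}$ is Lorentzian on $N^1(X)$.
\item[(ii)] (Hard Lefschetz, \cite[Thm.~4.1.1]{de}) For $i \le n$, multiplication by $H^{n-i}$ is an isomorphism from $H^i(X)$ to $H^{2n-i}(X)$. In particular multiplication by $H$ is injective on $H^i(X)$ for $i \le n-1$.
\item[(iii)] (\cite{bg, fl}, see also \cite[Ex.~12.1.7]{fu}) If $\E$ is an ample rank $r$ bundle on $X$, then $c_i(\E)H^{n-i}>0$ for $0 \le i \le \min\{r,n\}$.
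\end{itemize}
\end{thm}

Rational twists are removed by the covering construction of \cite{bg}.

\begin{lemma}
\label{cover}
Let $\G$ be an ample rational formal sum on $X$. There are a smooth irreducible projective variety $X'$, a finite surjective morphism $f : X' \to X$ and an ample bundle $\E$ on $X'$, of the same rank as $\G$, such that $c(\E)=f^*c(\G)$.
\end{lemma}
\begin{proof}
Direct sums of ample bundles are ample, so it is enough to make all twists integral. For this it suffices, given a very ample line bundle $L$ and a prime $a$, to find a smooth finite cover on which $L$ has an $a$-th root. If $a$ is the characteristic, use the Frobenius morphism. Otherwise, $n+1$ general sections of $L$ define a finite morphism $X \to \PP^n$ under which the coordinate hyperplanes pull back to a simple normal crossing divisor. The base change by $(z_0:\cdots:z_n)\mapsto(z_0^a:\cdots:z_n^a)$ is then smooth, and any of its components works.
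\end{proof}

\section{Generalities on nef and ample bundles}

The three lemmas of this section are known. We state them in the form that we need. The first is due to Bloch and Gieseker \cite{bg}.

\begin{lemma}
\label{inj}
Let $\G$ be an ample rational formal sum of rank $r=n-2 \ge 1$ on $X$. Then multiplication by $c_r(\G)$ is injective on $H^2(X)$.
\end{lemma}
\begin{proof}
Pull-back by a finite surjective morphism is injective on cohomology. By Lemma \ref{cover} we can therefore assume that $\G$ is an ample bundle. Let $\pi : \PP(\G) \to X$ be the projection, let $\xi=c_1(\OO_{\PP(\G)}(1))$ and set
$$\zeta=\sum_{j=0}^{r-1}(-1)^jc_j(\G)\xi^{r-1-j}.$$
Then $\xi\zeta=(-1)^{r-1}c_r(\G)$ and $\pi_*\zeta=1$. Let $\alpha \in H^2(X)$ be such that $c_r(\G)\alpha=0$, so that $\xi\zeta\alpha=0$. The class $\zeta\alpha$ has degree $2r$, while $\dim\PP(\G)=2r+1$. Hence $\zeta\alpha=0$ by Theorem \ref{known}(ii), and $\alpha=\pi_*(\zeta\alpha)=0$.
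\end{proof}

\begin{lemma}
\label{pos}
Let $\G$ be a formal sum of rank $r$ on $X$ and let $0 \le i \le \min\{r,n\}$. If $\G$ is nef, then $c_i(\G)H^{n-i} \ge 0$. If $\G$ is ample, then $c_i(\G)H^{n-i}>0$.
\end{lemma}
\begin{proof}
For $\G$ ample and rational, use Lemma \ref{cover} and Theorem \ref{known}(iii). The nef case follows by passing to the limit. If $\G$ is ample, write $\G=\G'\langle\varepsilon H\rangle$ with $\G'$ nef and $\varepsilon>0$. Then \eqref{twist} gives $c_i(\G)H^{n-i} \ge \binom ri\varepsilon^iH^n>0$.
\end{proof}

\begin{lemma}
\label{kl}
Let $\E_1,\ldots,\E_m$ be nef $\R$-twisted bundles on $X$, let $\lambda^i$ be a partition with parts at most the rank of $\E_i$, and let $\Omega=\prod_i s_{\lambda^i}(\E_i)$. Then there are a tower $T$ of projective bundles over a point and a nef formal sum $\G$ on $X\times T$, of rank $r=\dim T+\sum_i|\lambda^i|$, such that $\Omega$ is the push-forward of $c_r(\G)$ to $X$.
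\end{lemma}
\begin{proof}
Taking products of towers and sums of formal sums, we reduce to a single factor $s_\lambda(\E\langle\delta\rangle)$. Let $e$ be the rank of $\E$ and let $\lambda=(\lambda_1,\ldots,\lambda_d)$. Choose vector spaces $V_1\subset\cdots\subset V_d$ with $\dim V_j=e+j-\lambda_j$. Let $T$ be the variety of flags $D_1\subset\cdots\subset D_d$ with $D_j\subseteq V_j$ and $\dim D_j=j$. It is a tower of projective bundles of dimension $de-|\lambda|$. Let $\mathcal D$ be the tautological rank $d$ bundle on $T$ and set
$$\G=(\E\boxtimes\mathcal D^*)\langle\delta\rangle.$$
Since $\mathcal D^*$ is globally generated, $\E\boxtimes\mathcal D^*$ is a quotient of a sum of copies of $\E$. Hence $\G$ is nef. The formula of Kempf and Laksov \cite{kl} (see \cite[Proof of Thm.~14.3]{fu}) states that $c_{de}(\E\boxtimes\mathcal D^*)$ pushes forward to $s_\lambda(\E)$. This is a universal identity in the Chern roots of $\E$, so it persists after shifting them by $\delta$.
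\end{proof}

\section{Generalities on property (D)}

Recall that numerical and homological equivalence agree for $\Q$-divisors, by Matsusaka's theorem. In particular (D) holds in dimension at most $2$.

\begin{lemma}
\label{d1}
Property {\rm (D)} holds in each of the following cases:
\begin{itemize}
\item[(i)] $X$ satisfies the Lefschetz standard conjecture.
\item[(ii)] $k=\overline{\mathbb F}_p$ and the models of $X$ over finite fields satisfy the Tate conjecture for divisors \cite{ta}, that is, the Galois invariants of $H^2(X)(1)$ are spanned by divisor classes.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z$ be a numerically trivial $1$-cycle. By Theorem \ref{known}(ii) its class is $H^{n-2}\alpha$ for a unique $\alpha \in H^2(X)$. We claim that $\alpha$ is a $\Q_\ell$-linear combination of divisor classes. In case (i) this holds because the inverse of multiplication by $H^{n-2}$ is induced by an algebraic correspondence. In case (ii), choose a finite field over which $X$, $H$ and $z$ are defined. Then $\alpha$ is Galois invariant by uniqueness, and the claim follows.

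Now $H^{n-2}\alpha\beta=z\cdot\beta=0$ for every divisor $\beta$. The form $q_{H^{n-2}}$ is defined over $\Q$ and is nondegenerate, hence it stays nondegenerate over $\Q_\ell$. Therefore $\alpha=0$.
\end{proof}

\begin{lemma}
\label{d2}
Let $f : Y \to X$ be a morphism of smooth irreducible projective varieties. We have:
\begin{itemize}
\item[(i)] If $X$ has {\rm (D)} and $H^2(Y)$ is spanned by $f^*H^2(X)$ and by divisor classes, then $Y$ has {\rm (D)}. In particular {\rm (D)} passes to projective bundles, to blow-ups along smooth subvarieties and to smooth ample divisors.
\item[(ii)] If $Y$ has {\rm (D)} and $f$ is surjective, then $X$ has {\rm (D)}.
\end{itemize}
\end{lemma}
\begin{proof}
To see (i), let $z$ be a numerically trivial $1$-cycle on $Y$. Then $f_*z$ is numerically trivial, hence homologically trivial. Thus the class of $z$ is orthogonal both to $f^*H^2(X)$ and to divisor classes, and it vanishes by Poincar\'e duality. The hypothesis on $H^2(Y)$ holds for projective bundles and blow-ups. For ample divisors of dimension at least $3$ it holds by the weak Lefschetz theorem, while in lower dimension (D) is automatic.

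As for (ii), let $z$ be a numerically trivial $1$-cycle on $X$, let $A$ be ample on $Y$ and let $d=\dim Y-n$. By the projection formula the $1$-cycle $A^df^*z$ is numerically trivial, hence homologically trivial. Its push-forward is a positive multiple of $z$, and we are done.
\end{proof}

\section{The Hodge index theorem for Chern classes}
\label{chern}

Our goal in this section is the following.

\begin{prop}
\label{key}
Assume that $X$ has {\rm (D)} and let $\E$ be a nef formal sum on $X$. Then $q_{c_{n-2}(\E)}$ is weakly Lorentzian.
\end{prop}

As in \cite{rt1}, it is convenient to add one variable.

\begin{defi}
Let $\G$ be a formal sum on $X$. We set $q_\G=q_{c_{n-2}(\G)}$ and we define a form on $N^1(X)\oplus\R\tau$ by
$$\hat q_\G(\alpha+a\tau)=c_{n-2}(\G)\alpha^2+2a\,c_{n-1}(\G)\alpha+a^2c_n(\G).$$
If $q_\G$ is nondegenerate, let $w \in N^1(X)$ be the class such that $q_\G(w,\alpha)=c_{n-1}(\G)\alpha$ for all $\alpha$, and set
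$$\Delta(\G)=c_n(\G)-c_{n-1}(\G)w.$$
\end{defi}

The vector $\tau-w$ is orthogonal to $N^1(X)$ and $\hat q_\G(\tau-w)=\Delta(\G)$. Thus we have an orthogonal decomposition
\begin{equation}
\label{split}
\hat q_\G \cong q_\G\oplus\langle\Delta(\G)\rangle.
\end{equation}

The next lemma is the only place where (D) is used.

\begin{lemma}
\label{rat}
Assume that $X$ has {\rm (D)} and let $\G$ be an ample rational formal sum of rank $r \ge n$. Then $\hat q_\G$ is nondegenerate.
\end{lemma}
\begin{proof}
Write $c_i=c_i(\G)$ and let $d=r-n+2$. The formal sum $\G\langle\tau\rangle$ is ample and rational on $X\times\PP^d$, which has dimension $r+2$, and
$$c_r(\G\langle\tau\rangle)=c_{n-2}\tau^d+c_{n-1}\tau^{d-1}+c_n\tau^{d-2}.$$
Since $\hat q_\G$ is defined over $\Q$, its radical is spanned by rational vectors. Let $u=\alpha+a\tau$ be one of them, with $\alpha$ a $\Q$-divisor and $a \in \Q$. We have
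$$c_r(\G\langle\tau\rangle)u=(c_{n-2}\alpha+ac_{n-1})\tau^d+(c_{n-1}\alpha+ac_n)\tau^{d-1}.$$
As $u$ is orthogonal to $N^1(X)$, the $1$-cycle $c_{n-2}\alpha+ac_{n-1}$, which has rational coefficients, is numerically trivial. It is therefore homologically trivial by (D). As $u$ is orthogonal to $\tau$, the $0$-cycle $c_{n-1}\alpha+ac_n$ has degree zero. Hence $c_r(\G\langle\tau\rangle)u=0$ in cohomology, and Lemma \ref{inj} gives that $u=0$ in $H^2(X\times\PP^d)$. In particular $u$ is numerically trivial.
\end{proof}

To reach real twists we will use divisors of square zero.

\begin{lemma}
\label{blow}
There are a composition $Y \to X$ of blow-ups along smooth subvarieties and divisors $x_1,\ldots,x_n$ on $Y$ such that
\begin{equation}
\label{sq}
x_1^2=\cdots=x_n^2=0 \text{ in the Chow ring, and } x_1\cdots x_n>0.
\end{equation}
\end{lemma}
\begin{proof}
Let $A$ be very ample and let $\sigma_1,\sigma'_1,\ldots,\sigma_n,\sigma'_n$ be general sections of $A$, so that their divisors have simple normal crossings. Let $Y \subset X\times(\PP^1)^n$ be defined by the equations $v_i\sigma_i=v_i'\sigma_i'$, where $(v_i:v_i')$ are the coordinates on the $i$-th factor. Then $Y$ is obtained by successively blowing up the inverse images of the loci $\{\sigma_i=\sigma_i'=0\}$, which are smooth by the normal crossing condition. Let $x_i$ be the pull-back of a point of the $i$-th factor. Then $x_i^2=0$. Since $Y$ has class $\prod_i(A+x_i)$, we also get $x_1\cdots x_n=A^n>0$.
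\end{proof}

\begin{lemma}
\label{linear}
Suppose that $X$ carries divisors $x_1,\ldots,x_n$ satisfying \eqref{sq}. Let $L$ be an ample $\Q$-divisor and let $N=2^{n-1}$. Then there are a $0$-cycle class $\kappa$ of nonzero rational degree and ample rational formal sums $\B_y$ of rank $N$, for $y \in \Q\cap[-1,1]$, such that
$$c(\B_y)=(1+L)^N+y\kappa.$$
\end{lemma}
\begin{proof}
Choose a rational $\eta>0$ such that $L+\sum_i a_ix_i$ is ample whenever all $|a_i| \le \eta$. Set $u_1=\eta yx_1$ and $u_i=\eta x_i$ for $i \ge 2$. Let $\Sigma \subset \{\pm1\}^n$ be the subgroup, of order $N$, defined by $\epsilon_1\cdots\epsilon_n=1$, and let
$$\B_y=\bigoplus_{\epsilon\in\Sigma}\OO_X\langle L+\epsilon_1u_1+\cdots+\epsilon_nu_n\rangle.$$
Consider the power series $f(t)=\log(1+t)$. Since $u_i^2=0$, Taylor's formula in the Chow ring reads
$$f\Big(L+\sum_i\epsilon_iu_i\Big)=\sum_{S\subseteq\{1,\ldots,n\}}f^{(|S|)}(L)\prod_{i\in S}\epsilon_iu_i.$$
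The character $\prod_{i\in S}\epsilon_i$ is trivial on $\Sigma$ only when $S=\emptyset$ or $S=\{1,\ldots,n\}$. Summing over $\Sigma$, and using that $u_1\cdots u_n$ is a $0$-cycle, we find
$$\log c(\B_y)=N\log(1+L)+N(-1)^{n-1}(n-1)!\,u_1\cdots u_n.$$
Exponentiating, the lemma follows with $\kappa=N(-1)^{n-1}(n-1)!\,\eta^nx_1\cdots x_n$.
\end{proof}

We can now extend Lemma \ref{rat} to real twists, as long as $q_\G$ is nondegenerate.

\begin{lemma}
\label{real}
Let $X$, $L$ and $N$ be as in Lemma \ref{linear} and assume that $X$ has {\rm (D)}. Let $\F$ be any ample formal sum and let $\G=\F\oplus\OO_X\langle L\rangle^{\oplus N}$. If $q_\G$ is nondegenerate, then $\Delta(\G) \ne 0$.
\end{lemma}
\begin{proof}
Suppose that $\Delta(\G)=0$. Perturb the twists of $\F$ to obtain an ample rational formal sum $\F'$, and set $\G'=\F'\oplus\OO_X\langle L\rangle^{\oplus N}$. If the perturbation is small enough, then $q_{\G'}$ is nondegenerate and $|\Delta(\G')| \le |\kappa|$. Moreover $\Delta(\G')$ is a rational number. Hence
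$$y=-\Delta(\G')/\kappa \in \Q\cap[-1,1].$$
The formal sum $\G''=\F'\oplus\B_y$ is ample and rational, of rank at least $N \ge n$. As $\kappa$ is a $0$-cycle, we have
$$c(\G'')=c(\F')\big((1+L)^N+y\kappa\big)=c(\G')+y\kappa.$$
Thus $\G''$ and $\G'$ have the same $c_{n-2}$ and $c_{n-1}$, and $\Delta(\G'')=\Delta(\G')+y\kappa=0$. By \eqref{split} the form $\hat q_{\G''}$ is degenerate, contradicting Lemma \ref{rat}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $n=2$ this is Theorem \ref{known}(i), so let $n \ge 3$. The variety $Y$ of Lemma \ref{blow} has (D) by Lemma \ref{d2}(i), and the form on $N^1(X)$ is the pull-back of the corresponding form on $N^1(Y)$. Hence we can assume that $X$ carries divisors satisfying \eqref{sq}. Adding trivial summands, which does not change the Chern classes, we can also assume that $\E$ has rank $r \ge n$.

\emph{Step 1: auxiliary summands.} Suppose that $\alpha \in N^1(X)$ satisfies $A^{n-1}\alpha=0$ for all divisors $A$. By polarization $H^{n-2}\alpha\beta=0$ for all $\beta$, so that $\alpha=0$. We can therefore choose $\Q$-divisors $A_1,\ldots,A_s$ such that
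\begin{equation}
\label{span}
\text{for every nonzero } \alpha \in N^1(X) \text{ there is } j \text{ with } A_j^{n-1}\alpha \ne 0.
\end{equation}
After rescaling them, we can assume that $H+aA_j$ is ample for $0 \le a \le n$.

For real $z$ with $|z|$ small, write
$$\prod_{i=1}^{n-1}(v+i)+z=\prod_{i=1}^{n-1}(v+a_i(z)) \quad \text{in } \R[v],$$
with $a_i(z)$ real and close to $i$. This is possible because the roots are simple when $z=0$. Fix a rational $\delta>0$ and consider the ample formal sums
$$\mathcal C_{j,z}=\bigoplus_{i=1}^{n-1}\OO_X\langle\delta H+\delta a_i(z)A_j\rangle.$$
Among the elementary symmetric functions of the $a_i(z)$, only the last one depends on $z$. It follows that
\begin{equation}
\label{cz}
c(\mathcal C_{j,z})=c(\mathcal C_{j,0})+z\delta^{n-1}A_j^{n-1}.
\end{equation}
With $N=2^{n-1}$, define for real $t>0$ the ample formal sum
$$\G_t=\E\langle tH\rangle\oplus\mathcal C_{1,0}\oplus\cdots\oplus\mathcal C_{s,0}\oplus\OO_X\langle\delta H\rangle^{\oplus N}$$
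and set $q_t=q_{\G_t}$. We will show that $q_t$ is Lorentzian for all $t>0$. The proposition then follows by letting $t$ and $\delta$ tend to zero.

\emph{Step 2: the last degenerate value.} By \eqref{twist} we have
\begin{equation}
\label{lim}
\lim_{t\to\infty}t^{-i}c_i(\G_t)=\binom riH^i.
\end{equation}
Hence $q_t$ is Lorentzian for $t\gg0$, and it suffices to prove that $q_t$ is nondegenerate for all $t>0$. Assume not. The determinant of $q_t$ is a nonzero polynomial in $t$, so it has a largest root $t_0>0$. Then $q_t$ is Lorentzian for $t>t_0$. Let $\alpha \ne 0$ be in the radical of $q_{t_0}$.

By \eqref{span} there is $j$ such that $A_j^{n-1}\alpha \ne 0$. Let $\G'_t$ be obtained from $\G_t$ by replacing $\mathcal C_{j,0}$ with $\mathcal C_{j,z}$. Then \eqref{cz} gives, for all $t$,
$$c_{n-2}(\G_t')=c_{n-2}(\G_t), \qquad c_{n-1}(\G_t')=c_{n-1}(\G_t)+z\delta^{n-1}A_j^{n-1}.$$
Thus $q_{\G'_t}=q_t$, and we can fix a small $z$ such that
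\begin{equation}
\label{nz}
c_{n-1}(\G'_{t_0})\alpha \ne 0.
\end{equation}

\emph{Step 3: the contradiction.} The function $t\mapsto\Delta(\G'_t)$ is continuous on $(t_0,\infty)$, and it has no zeros there by Lemma \ref{real}. Since \eqref{lim} also holds for $\G'_t$, we have
$$\lim_{t\to\infty}t^{-n}\Delta(\G_t')=\left[\binom rn-\binom r{n-1}^2\binom r{n-2}^{-1}\right]H^n<0,$$
by the strict log-concavity of binomial coefficients. Therefore $\Delta(\G'_t)<0$ for all $t>t_0$, and $\hat q_{\G'_t}$ is Lorentzian for $t>t_0$ by \eqref{split}. In the limit, $\hat q:=\hat q_{\G'_{t_0}}$ is weakly Lorentzian.

Now $\hat q(H)=c_{n-2}(\G'_{t_0})H^2>0$ by Lemma \ref{pos}, and $\hat q(\alpha)=\hat q(\alpha,H)=0$ by the choice of $\alpha$. Lemma \ref{lin}(ii) implies that $\alpha$ is in the radical of $\hat q$. But $\hat q(\alpha,\tau)=c_{n-1}(\G'_{t_0})\alpha \ne 0$ by \eqref{nz}, a contradiction.
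\end{proof}

\section{The Hodge index theorem for Schur classes}
\label{schur}

We first show that the nef case implies the ample case. The argument is that of Ross and Toma \cite{rt1, rt2, rt3}. We include it to make clear that it needs neither (D) nor the complex numbers.

\begin{lemma}
\label{strict}
Suppose that the conclusion of Theorem \ref{main}(i) holds, for $\R$-twisted bundles, on $X\times\PP^j$ for every $j \ge 0$. Then the conclusion of Theorem \ref{main}(ii) holds, for $\R$-twisted bundles, on $X$.
\end{lemma}
\begin{proof}
We can assume that $n \ge 3$. Let the $\E_i$ be ample, and define classes $\Omega_j \in A^{n-2-j}(X)$ by
$$\prod_i s_{\lambda^i}(\E_i\langle\tau\rangle)=\sum_{j=0}^{n-2}\Omega_j\tau^j,$$
where $\tau$ is regarded as a variable. Set $\Omega_j=0$ for all other $j$. Thus $\Omega_0=\Omega$. Also, $\Omega_{n-2}$ is a positive number, being a product of nonzero Schur polynomials evaluated at Chern roots all equal to $1$. If each $\E_i$ is replaced by $\E_i\langle tH\rangle$, then $\Omega_j$ is replaced, for $j \ge 0$, by
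\begin{equation}
\label{om}
\Omega_j(t)=\sum_{l \ge j}\binom lj t^{l-j}H^{l-j}\Omega_l.
\end{equation}
We only consider $|t|$ small, so that all the $\E_i\langle tH\rangle$ are ample.

The number $\Omega_j(t)H^{j+2}$ is the degree of $H^{j+2}\prod_i s_{\lambda^i}(\E_i\langle tH+\tau\rangle)$ on $X\times\PP^j$. Since $H=s_{(1)}(\OO_X(H))$, this is a product of Schur classes of nef twisted bundles, and its degree is non-negative by Lemmas \ref{kl} and \ref{pos}. Applying \eqref{om} to the $\E_i\langle-\varepsilon H\rangle$, with $t=\varepsilon>0$ small, we deduce that
\begin{equation}
\label{ompos}
\Omega_jH^{j+2} \ge \binom{n-2}{j}\varepsilon^{n-2-j}\Omega_{n-2}H^n>0 \quad \text{for } 0 \le j \le n-2.
\end{equation}

For $0 \le j \le n-1$ and $u=\alpha+a\tau \in N^1(X)\oplus\R\tau$, set
$$R_j(u)=H^j\big(\Omega_j\alpha^2+2a\,\Omega_{j-1}\alpha+a^2\Omega_{j-2}\big),$$
and let $R_{j,t}$ be the analogous form for the $\E_i\langle tH\rangle$. Then $R_{j,t}(u)$ is the degree of $u^2H^j\prod_i s_{\lambda^i}(\E_i\langle tH+\tau\rangle)$ on $X\times\PP^j$. Hence $R_{j,t}$ is weakly Lorentzian by hypothesis. For $j \le n-2$, the definition and \eqref{om} give
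\begin{equation}
\label{rel}
R_{j+1}(u,\tau)=R_j(u,H), \qquad \frac{d}{dt}R_{j,t}(u)_{|t=0}=(j+1)R_{j+1}(u)-2aR_{j+1}(u,\tau).
\end{equation}
Moreover $R_j(H)>0$ by \eqref{ompos}. Thus Lemma \ref{lin}(iii) and \eqref{rel} show that, for $0 \le j \le n-2$,
\begin{equation}
\label{rad}
\text{if } u \text{ is in the radical of } R_j, \text{ then } R_{j+1}(u)=R_{j+1}(u,\tau)=0.
\end{equation}

We now prove, by descending induction, that $R_j$ is Lorentzian for $1 \le j \le n-2$. It is enough to show that a vector $u=\alpha+a\tau$ in its radical is zero. If $j=n-2$, then $\Omega_{n-1}=0$ and \eqref{rad} gives
$$0=2aR_{n-1}(u,\tau)-R_{n-1}(u)=a^2\Omega_{n-3}H^{n-1}.$$
Hence $a=0$ by \eqref{ompos}. Then $\alpha$ is in the radical of $q_{H^{n-2}}$, so that $\alpha=0$. If $1 \le j \le n-3$, then $R_{j+1}$ is Lorentzian by induction and $R_{j+1}(\tau)=\Omega_{j-1}H^{j+1}>0$. Hence $u=0$ by \eqref{rad} and Lemma \ref{lin}(ii).

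Finally, let $\alpha \in N^1(X)$ be in the radical of $q_\Omega$, hence of $R_0$. We have $R_1(\alpha)=R_1(\alpha,\tau)=0$ by \eqref{rad}, and $R_1(\tau)=0$ by definition. A Lorentzian form has no totally isotropic plane, so $\alpha$ is a multiple of $\tau$, that is $\alpha=0$. Thus $q_\Omega$ is nondegenerate. It is also weakly Lorentzian with $q_\Omega(H)>0$, hence Lorentzian.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
To see (i), let $T$ and $\G$ be as in Lemma \ref{kl}. The variety $X\times T$ is a tower of projective bundles over $X$, so it has (D) by Lemma \ref{d2}(i). The rank of $\G$ is $r=\dim(X\times T)-2$, and $q_{c_r(\G)}$ is weakly Lorentzian on $N^1(X\times T)$ by Proposition \ref{key}. By the projection formula, $q_\Omega$ is its pull-back to $N^1(X)$. This proves (i).

Every $X\times\PP^j$ has (D) by Lemma \ref{d2}(i). Hence (ii) follows from (i) and Lemma \ref{strict}.
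\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
The Lefschetz standard conjecture holds for curves, surfaces, abelian varieties and complete intersections, and it is stable under products \cite{kle}. It also holds for flag varieties and smooth projective toric varieties, whose cohomology is spanned by algebraic classes. Thus the varieties in (a) have (D) by Lemma \ref{d1}(i). The operations in (b) preserve (D) by Lemma \ref{d2}, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tate}]
By Lemma \ref{strict} it is enough to prove (i) for all $X$. By continuity we can assume that the $\E_i$ are ample with rational twists. Let $D_1,\ldots,D_\rho$ be divisors giving a basis of $N^1(X)$. The variety $X$, the twisted bundles and the $D_a$ are defined over a finitely generated $\mathbb F_p$-subalgebra $S \subset k$. After localizing $S$, we can assume that the model of $X$ is smooth and projective over $S$ with geometrically irreducible fibers, and that the twisted bundles are ample on all fibers.

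Let $X_0$ be the geometric fiber over a closed point of $\operatorname{Spec}S$. It is a variety over $\overline{\mathbb F}_p$, so it has (D) by Lemma \ref{d1}(ii). Intersection numbers are constant in the family. Hence the matrix $(\Omega\cdot D_a\cdot D_b)$ can be computed on $X_0$, and it has at most one positive eigenvalue by Theorem \ref{main}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{kt}]
Set $e_j=c_j(\E)A^{n-j}$. Adding trivial summands, we can assume that $\E$ has rank $r \ge n$. Let $d=r-i+1$. On $X\times\PP^d$, which has (D), the class $\Omega=c_r(\E\langle\tau\rangle)A^{n-i-1}$ has codimension $n+d-2$, and
$$q_\Omega(A)=e_{i-1}, \qquad q_\Omega(A,\tau)=e_i, \qquad q_\Omega(\tau)=e_{i+1}.$$
These numbers are non-negative by Lemma \ref{pos} and continuity. If $e_i^2<e_{i-1}e_{i+1}$, then $q_\Omega$ is positive definite on the plane spanned by $A$ and $\tau$, contradicting Theorem \ref{main}(i).
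\end{proof}

\begin{remark}
Over $\C$, property (D) always holds, by the hard Lefschetz theorem and the Lefschetz theorem on $(1,1)$-classes. In this case the above is a proof of the theorem of Ross and Toma on $N^1(X)$ in which the hard Lefschetz theorem is applied only to ample line bundles.

In positive characteristic, without (D), our argument stops at Lemma \ref{rat}. The $1$-cycle $c_{n-2}\alpha+ac_{n-1}$ could then be numerically trivial with nonzero cohomology class, and we do not know how to exclude this.
\end{remark}

\end{document}
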